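\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Pre-modular forms as determinants]{Pre-modular forms of the generalized Lam\'{e} equation: A determinant proof of existence and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kuo and Lin proved that the monodromy data $(r,s)$ of the equation
\[
y''(z)=\bigg[\sum_{k=0}^{3}n_k(n_k+1)\wp(z+\tfrac{\omega_k}{2}|\tau)+B\bigg]y(z),\quad n_k\in\Z_{\geq0},
\]
are detected by the zeros of a pre-modular form of weight $\frac12\sum n_k(n_k+1)$. Their proof rests on the geometry of the spectral curve and the degree of its addition map. We give a short proof that uses neither. The form is written down as a determinant of size $\sum n_k$. The monodromy statement then comes from the existence of an eigenvector in a finite-dimensional space, and the weight comes from rescaling rows and columns. As applications, we obtain an explicit expression of the Chen--Kuo--Lin form for all $n_k$ and an elementary proof that its zeros with $r+s\tau\notin\Z+\Z\tau$ are simple.
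\end{abstract}

\maketitle

\section{Introduction}

We first fix notation. For $\tau$ in the upper half plane $\HH$, put $\Lambda_\tau=\Z+\Z\tau$, $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$ and $p_k=\omega_k/2$. The Weierstrass functions of $\Lambda_\tau$ are written $\wp,\zeta,\sigma$, and $\eta_k=\zeta(z+\omega_k)-\zeta(z)$. The function $\sigma$ is odd and entire, its zeros are simple and form the lattice $\Lambda_\tau$, and
\begin{equation}\label{sigma}
\sigma(z+\omega_k)=-e^{\eta_k(z+p_k)}\sigma(z)\quad(k=1,2),\qquad \tau\eta_1-\eta_2=2\pi i.
\end{equation}
With $q=e^{2\pi i\tau}$, it has the product expansion
\begin{equation}\label{product}
\sigma(z)=e^{\eta_1z^2/2}\,\frac{\sin\pi z}{\pi}\,\Pi(z),\qquad
\Pi(z):=\prod_{j\geq1}\frac{(1-q^je^{2\pi iz})(1-q^je^{-2\pi iz})}{(1-q^j)^2};
\end{equation}
see \cite[Chapter XX]{WW}. The coefficient of $t^\nu$ in a Laurent series $u(t)$ is denoted by $[t^\nu]u$.

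Let $\bn=(n_0,n_1,n_2,n_3)\in\Z_{\geq0}^4$ be nonzero, and set
\[
N:=\sum_{k=0}^3n_k,\qquad w:=\frac12\sum_{k=0}^3n_k(n_k+1).
\]
Our subject is the generalized Lam\'{e} equation H$(\bn,B,\tau)$,
\begin{equation}\label{GLE}
Ly=By,\qquad L:=\frac{d^2}{dz^2}-I(z),\qquad I(z):=\sum_{k=0}^3n_k(n_k+1)\wp(z+p_k),
\end{equation}
where $B\in\C$. The function $I$ is the finite-gap potential of Treibich and Verdier \cite{GW,TV}, and $\bn=(n,0,0,0)$ gives the Lam\'{e} equation. All solutions are meromorphic on $\C$ (see Lemma \ref{lem-local}), so the translations by $1$ and $\tau$ act on the solution space. Given $(r,s)\in\C^2\setminus\frac12\Z^2$, we say that H$(\bn,B,\tau)$ has \emph{monodromy data} $(r,s)$ if, in some basis, they act by
\begin{equation}\label{mono}
\rho(\ell_1)=\begin{pmatrix}e^{-2\pi is}&0\\0&e^{2\pi is}\end{pmatrix},\qquad
\rho(\ell_2)=\begin{pmatrix}e^{2\pi ir}&0\\0&e^{-2\pi ir}\end{pmatrix}.
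\end{equation}

\emph{Which pairs $(r,s)$ occur on a given torus?} Lin and Wang \cite{LW} answered this for the Lam\'{e} equation. The general answer is the following theorem of Chen, Kuo and Lin, for which we give a new proof.

\begin{theorem}[{\cite[Theorem 1.1]{CKL2}}]\label{thm-main}
For $(r,s)\in\C^2\setminus\frac12\Z^2$ there are meromorphic functions $Z^{\bn}_{r,s}(\tau)$ on $\HH$, depending only on $(r,s)$ modulo $\Z^2$ and holomorphic in $(r,s,\tau)$ wherever $r+s\tau\notin\Lambda_\tau$, with the following properties.
\begin{enumerate}
\item[(a)] Let $m\geq4$ be even and $(r,s)=(\frac{k_1}{m},\frac{k_2}{m})$, where $k_1,k_2$ are integers with $\gcd(k_1,k_2,m)=1$. Then $Z^{\bn}_{r,s}$ is a modular form of weight $w$ for the principal congruence subgroup $\Gamma(m)$.
\item[(b)] Let $(r,s)\in\C^2\setminus\frac12\Z^2$ and $r+s\tau_0\notin\Lambda_{\tau_0}$. Then $Z^{\bn}_{r,s}(\tau_0)=0$ if and only if H$(\bn,B,\tau_0)$ has monodromy data $(r,s)$ for some $B\in\C$.
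\end{enumerate}
\end{theorem}

Because of (a), such a family is called a \emph{pre-modular form}. For real $(r,s)$, its zeros give the tori on which the mean field equation $\Delta u+e^u=8\pi\sum n_k\delta_{p_k}$ has an even solution \cite[Theorem 1.3]{CKL2}.

The proof in \cite{CKL2} follows the plan of \cite{LW}. The spectral curve is embedded in the $N$-th symmetric power of $\C/\Lambda_\tau$ through the zeros of a solution. Adding up these zeros maps the curve to the torus, and the main theorem of the preceding paper \cite{CKL1} says that this map has degree $w$. A primitive element of the resulting extension of function fields is then found with the help of a fourth order ODE. Its minimal polynomial, controlled by algebraic equations for the curve and elimination theory, gives the form. The same construction underlies \cite{CL}. The recent theory of Chou, Wang and Wu \cite{CWW} for arbitrary pole positions is also built on such curves and their addition maps.

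We describe a solution by its principal parts instead of its zeros, which makes the problem linear. For $\alpha:=r+s\tau\notin\Lambda_\tau$, consider the classical function of Hermite and Kronecker
\begin{equation}\label{Phi}
\Phi(z)=\Phi_{r,s}(z|\tau):=e^{(r\eta_1+s\eta_2)z}\,\frac{\sigma(\alpha-z)}{\sigma(\alpha)\sigma(z)}.
\end{equation}
Let $S_n:=\{1-n,3-n,\dots,n-1\}$, a set of $n$ integers with sum zero ($S_0=\emptyset$). Define an $N\times N$ matrix $M=M^{\bn}_{r,s}(\tau)$ and its determinant by
\begin{equation}\label{M}
M_{(l,\nu),(k,j)}:=[t^\nu]\,\Phi^{(j)}(p_l-p_k+t),\qquad D^{\bn}_{r,s}(\tau):=\det M.
\end{equation}
Here $0\leq k,l\leq3$, $\nu\in S_{n_l}$ and $0\leq j<n_k$, and both index sets are ordered lexicographically. We shall prove that \emph{Theorem \ref{thm-main} holds for $D^{\bn}_{r,s}$}, and hence for any nonzero constant multiple of it. The main point is that $L$ acts on $\ker M$. The parameter $B$ therefore never has to be eliminated: it is recovered as an eigenvalue.

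The ingredients have a history. Expanding a solution in derivatives of $\Phi$ is the Hermite--Krichever ansatz, applied to \eqref{GLE} by Takemura \cite{Tak}. Local conditions of the kind imposed by the rows of $M$ go back to Duistermaat and Gr\"{u}nbaum \cite{DG}. Chalykh, Etingof and Oblomkov \cite[Section 5]{CEO} used such quasi-invariance conditions, which the operator preserves, to find Bloch eigenfunctions of generalized Lam\'{e} operators in any dimension. Our proof of (b) is a one-dimensional version of their idea. For the difference Lam\'{e} operator, Zabrodin \cite[Section 5]{Zab} obtained the relation between the two Bloch multipliers as the determinant of a linear system. What we add is that the normalization \eqref{M} makes such a determinant pre-modular of weight $w$, so that it yields all of Theorem \ref{thm-main}. No result of the papers just mentioned is used in the proof. Beyond basic complex analysis, it needs only \eqref{sigma}, \eqref{product} and the Frobenius method.

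The determinant has two further applications. The first shows in particular that $D^{\bn}_{r,s}\not\equiv0$, which is part of the later definition of a pre-modular form in \cite{CL}.

\begin{theorem}\label{thm-simple}
Let $(r,s)\in\C^2\setminus\frac12\Z^2$, $r+s\tau_0\notin\Lambda_{\tau_0}$ and $D^{\bn}_{r,s}(\tau_0)=0$. Then the number $B$ in Theorem \ref{thm-main}(b) is unique, and $\frac{d}{d\tau}D^{\bn}_{r,s}(\tau_0)\neq0$.
\end{theorem}

The uniqueness of $B$ is due to \cite[Lemma 2.3]{CKL2}. Simplicity of the zeros of the form of \cite{CKL2} was proved by Chen and Lin \cite{CL} through the Painlev\'{e} VI equation. They also discuss the case $r+s\tau_0\in\Lambda_{\tau_0}$, which lies outside Theorem \ref{thm-main}(b) and is not treated here.

The second application answers the question, raised at the end of \cite[Section 2]{CKL2}, of finding explicit expressions for these forms. As in \cite{CKL2}, we assume $n_0\geq1$ for this comparison.

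\begin{theorem}\label{thm-explicit}
The pre-modular form constructed in \cite{CKL2} equals $D^{\bn}_{r,s}(\tau)/\kappa_{\bn}$, where
\[
\kappa_{\bn}:=(-1)^w\prod_{k=0}^3\prod_{j=0}^{n_k-1}\frac{2^j(j!)^2}{(2j+1)!}.
\]
\end{theorem}

Section \ref{sec-existence} contains the whole proof of Theorem \ref{thm-main}. Theorems \ref{thm-simple} and \ref{thm-explicit} are derived afterwards, in Section \ref{sec-application}.

\section{Existence of pre-modular forms}\label{sec-existence}

We prove Theorem \ref{thm-main} after one local and one global lemma. Write $\C\{t\}$ for the ring of convergent power series, and let
\begin{equation}\label{R}
R_n:=t^{-n}\C\{t^2\}\oplus t^{n+1}\C\{t^2\}
=\big\{u\in t^{-n}\C\{t\}\;\big|\;[t^\nu]u=0\text{ for all }\nu\in S_n\big\}.
\end{equation}

\begin{lemma}\label{lem-local}
In the coordinate $t=z-p_k$, the space $R_{n_k}$ is preserved by $L$ and contains every local solution of $Ly=By$, for every $B$.
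\end{lemma}

\begin{proof}
Put $n=n_k$. Since $I$ is even and elliptic, $I(p_k+t)\in n(n+1)t^{-2}+\C\{t^2\}$. For $\mu\in\{-n,n+1\}$ we have $\mu(\mu-1)=n(n+1)$. So the term $t^{\mu-2}$ cancels when $L$ is applied to an element of $t^\mu\C\{t^2\}$, and $L$ preserves both summands of $R_n$.

In the variable $x=t^2$ the equation reads $4xy_{xx}+2y_x=(I+B)y$. It has a regular singularity at $x=0$ with exponents $-\frac n2$ and $\frac{n+1}2$. Their difference is not an integer, so the Frobenius method gives a nonzero solution in each summand of $R_n$. These two solutions form a basis.
\end{proof}

Now fix $(r,s)\in\C^2\setminus\frac12\Z^2$ and $\tau$ with $\alpha=r+s\tau\notin\Lambda_\tau$. Let $\chi$ be the character of $\Lambda_\tau$ given by
\[
\chi(1)=e^{-2\pi is},\qquad\chi(\tau)=e^{2\pi ir}.
\]
A \emph{$\chi$-function} is a meromorphic function on $\C$ with $y(z+\omega)=\chi(\omega)y(z)$ for all $\omega\in\Lambda_\tau$. Let $V$ be the space of $\chi$-functions with poles of order at most $n_k$ on $p_k+\Lambda_\tau$ for $0\leq k\leq 3$, and no other poles.

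\begin{lemma}\label{lem-basis}
$\Phi$ is the only $\chi$-function that is holomorphic off $\Lambda_\tau$ and has principal part $1/z$ at $0$. The functions $\Phi^{(j)}(z-p_k)$, $0\leq k\leq3$, $0\leq j<n_k$, form a basis of $V$.
\end{lemma}

\begin{proof}
By \eqref{sigma}, $\Phi(z+\omega_k)/\Phi(z)=e^{(r\eta_1+s\eta_2)\omega_k-\eta_k\alpha}=\chi(\omega_k)$ for $k=1,2$, and the poles of $\Phi$ are as stated. If $y$ is an entire $\chi$-function, then $y/\Phi$ is elliptic with at most one simple pole modulo $\Lambda_\tau$, hence constant. It vanishes at $0$, so $y=0$. Thus a $\chi$-function is determined by its principal parts. Both claims follow, because $\Phi^{(j)}(z-p_k)$ has principal part $(-1)^jj!\,(z-p_k)^{-j-1}$ at $p_k$ and no poles off $p_k+\Lambda_\tau$.
\end{proof}

In this basis, $M$ is the matrix of the map $V\to\C^N$, $y\mapsto\big([t^\nu]y(p_l+t)\big)_{l,\nu}$. By \eqref{R}, its kernel is therefore identified with
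\begin{equation}\label{K}
K:=\big\{\chi\text{-functions }y\text{ holomorphic off }\tfrac12\Lambda_\tau\;\big|\;y(p_k+t)\in R_{n_k}\text{ for all }k\big\}.
\end{equation}

\begin{theorem}[=Theorem \ref{thm-main}]
The determinant $D^{\bn}_{r,s}(\tau)$ has all the properties required of $Z^{\bn}_{r,s}(\tau)$ in Theorem \ref{thm-main}.
\end{theorem}

\begin{proof}
By \eqref{Phi} and Cauchy's formula, the entries of $\sigma(\alpha)M$ are holomorphic in $(r,s,\tau)\in\C^2\times\HH$. For fixed $(r,s)\notin\Z^2$, the factor $\sigma(r+s\tau|\tau)$ is not identically zero, and for real $(r,s)$ it has no zeros. This gives the stated analyticity. By Lemma \ref{lem-basis}, $\Phi$ and hence $D^{\bn}_{r,s}$ depend only on $(r,s)$ modulo $\Z^2$.

\smallskip
(a) Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$, $\lambda=c\tau+d$ and $(r',s')=(dr+bs,cr+as)$. Then $\lambda\Lambda_{\gamma\tau}=\Lambda_\tau$, and the character $\chi'$ of $\Lambda_\tau$ attached to $(r',s')$ satisfies $\chi'(c\tau+d)=e^{-2\pi is}$ and $\chi'(a\tau+b)=e^{2\pi ir}$. The uniqueness in Lemma \ref{lem-basis} gives
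\[
\Phi_{r,s}(z|\gamma\tau)=\lambda\,\Phi_{r',s'}(\lambda z|\tau).
\]
Write $\lambda p_k(\gamma\tau)=p_{k'}(\tau)+\xi_k$ with $\xi_k\in\Lambda_\tau$. The permutation $k\mapsto k'$ depends only on $\gamma$ modulo $2$. Defining $\bn'$ by $n'_{k'}=n_k$, we get
\[
M^{\bn}_{r,s}(\gamma\tau)_{(l,\nu),(k,j)}
=\lambda^{\nu}\chi'(\xi_l)\cdot M^{\bn'}_{r',s'}(\tau)_{(l',\nu),(k',j)}\cdot\lambda^{j+1}\chi'(\xi_k)^{-1}.
\]
Take determinants. Each label $k$ is carried by $n_k$ rows and $n_k$ columns, so the values of $\chi'$ cancel, and rows and columns undergo the same permutation. The row exponents $\nu$ add up to $0$, and the column exponents $j+1$ add up to $\sum_k(1+\dots+n_k)=w$. Hence
\begin{equation}\label{modular}
D^{\bn}_{r,s}(\gamma\tau)=(c\tau+d)^w\,D^{\bn'}_{r',s'}(\tau).
\end{equation}
If $m$ is even, $(r,s)\in\frac1m\Z^2$ and $\gamma\in\Gamma(m)$, then $\bn'=\bn$ and $(r',s')\equiv(r,s)$ modulo $\Z^2$. This is the required transformation law.

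It remains to check holomorphy at the cusps. By \eqref{modular}, it suffices to show that $D^{\bn}_{r,s}(\tau)$ is bounded as $\im\tau\to\infty$, for every $\bn$ and every $(r,s)\in\R^2\setminus\frac12\Z^2$. We may assume $0\leq s<1$. By \eqref{sigma} and \eqref{product},
\[
\Phi(z)=\pi e^{-2\pi isz}(\cot\pi z-\cot\pi\alpha)\,\frac{\Pi(\alpha-z)}{\Pi(\alpha)\Pi(z)}.
\]
Since $|qe^{\pm2\pi i\alpha}|=|q|^{1\pm s}\to0$, the three products tend to $1$ uniformly on $|z|=\frac14$. Also, $\cot\pi\alpha$ tends to $-i$ if $s>0$ and is a finite constant if $s=0$. So there is a constant $C$ such that $|\Phi|\leq C$ on $|z|=\frac14$ for all large $\im\tau$.

As $r$ and $s$ are real, $|\Phi|$ is $\Lambda_\tau$-periodic. The maximum principle on the torus then gives $|\Phi(z)|\leq C$ whenever $\operatorname{dist}(z,\Lambda_\tau)\geq\frac14$. For $\im\tau>1$ and $p\in\frac12\Lambda_\tau$, the circle $|z-p|=\frac14$ lies in this region and encloses no pole except possibly $p$. Cauchy's estimate yields $|[t^\mu]\Phi(p+t)|\leq4^\mu C$ for all $\mu$. Every entry of $M$ is a fixed multiple of such a coefficient, so $\det M$ is bounded.

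\smallskip
(b) Take $\tau=\tau_0$. If H$(\bn,B,\tau_0)$ has monodromy data $(r,s)$, the first member of the basis in \eqref{mono} is a $\chi$-function. It lies in $K$ by Lemma \ref{lem-local}, so $\det M=0$.

Conversely, let $\det M=0$. Then $K$ is nonzero and finite-dimensional. Since $I$ is elliptic and holomorphic off $\frac12\Lambda_\tau$, Lemma \ref{lem-local} shows that $LK\subset K$. Hence $L$ has an eigenvector $y\in K$, say $Ly=By$. As $I$ is even, $y(-z)$ solves the same equation, and it is a $\chi^{-1}$-function. We have $\chi\neq\chi^{-1}$ because $(r,s)\notin\frac12\Z^2$. So $y(z)$ and $y(-z)$ are linearly independent, and in this basis the monodromy is \eqref{mono}.
\end{proof}

\section{Application to zeros and explicit expressions}\label{sec-application}

We keep the notation of Section \ref{sec-existence}. The second half of the next proof is a first order form of the usual computation for isomonodromic deformations.

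\begin{proof}[Proof of Theorem \ref{thm-simple}]
Decompose $u,v\in R_n$ as $u=u_1+u_2$ and $v=v_1+v_2$ according to \eqref{R}. Then $u(-t)=(-1)^n(u_1-u_2)(t)$, and likewise for $v$. Hence
\begin{align}
u'(t)u(-t)+u(t)u'(-t)&=2(-1)^n(u_1u_2'-u_2u_1')\in\C\{t\},\label{reg1}\\
v(t)u(-t)-u(t)v(-t)&=2(-1)^n(u_1v_2-u_2v_1)\in\C\{t\}.\label{reg2}
\end{align}
For a $\chi$-function $y$ put $\tilde y(z):=y(-z)$. If $u(t)=y(p_k+t)$, then
\begin{equation}\label{reflect}
\tilde y(p_k+t)=\chi(\omega_k)^{-1}u(-t).
\end{equation}

Let $\tau=\tau_0$ and $y\in K$. The Wronskian $W(y):=y'\tilde y-y\tilde y'$ is elliptic, and by \eqref{reg1} and \eqref{reflect} it has no poles. So it is constant, and $W$ is a quadratic form on $K$. If $y\neq0$, then $y$ and $\tilde y$ have different multipliers, so $W(y)\neq0$. A complex quadratic form in two or more variables has a nontrivial zero. Therefore $\dim K=1$. Every $B$ as in Theorem \ref{thm-main}(b) is an eigenvalue of $L$ on $K$, so $B$ is unique.

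Suppose now that $D^{\bn}_{r,s}(\tau)=O((\tau-\tau_0)^2)$. Since $M(\tau_0)$ has corank one, some column $\mathbf c(\tau)$ of the adjugate of $M(\tau)$ is nonzero at $\tau_0$, and $M(\tau)\mathbf c(\tau)=O((\tau-\tau_0)^2)$. Let $y(z,\tau)$ be the element of $V$ with coordinates $\mathbf c(\tau)$. For each $k$, the germs
\[
u(t,\tau):=y(p_k(\tau)+t,\tau)\qquad\text{and}\qquad v:=\partial_\tau u
\]
then both lie in $R_{n_k}$ at $\tau=\tau_0$. At $\tau=\tau_0$ we set $F:=\tilde y\,\partial_\tau y-y\,\partial_\tau\tilde y$ and $W:=W(y)\neq0$. The multipliers $\chi(\omega_k)$ do not depend on $\tau$. Differentiating the quasi-periodicity relations of $y$ and $\tilde y$ with respect to $\tau$ gives
\[
F(z+1)=F(z),\qquad F(z+\tau_0)=F(z)-W.
\]
Differentiating \eqref{reflect} in the same way gives
\[
F(p_k+t)+\frac{dp_k}{d\tau}\,W=\chi(\omega_k)^{-1}\big(v(t)u(-t)-u(t)v(-t)\big),
\]
which is holomorphic at $t=0$ by \eqref{reg2}. Thus $F$ is entire. Its derivative is elliptic, hence constant, and the period $1$ forces $F$ itself to be constant. This gives $W=0$, a contradiction.
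\end{proof}

To compare our determinant with the form of \cite{CKL2}, put
\[
Z=Z_{r,s}(\tau):=\zeta(\alpha)-r\eta_1-s\eta_2=\zeta(\alpha)-\alpha\eta_1+2\pi is.
\]
That form is defined as $W_{\bn}(Z)$ for a certain polynomial $W_{\bn}(X)$. We need the following facts from \cite[Theorems 2.4 and 2.5]{CKL2}, which are used only for this comparison. The polynomial $W_{\bn}$ is monic of degree $w$, and for fixed $\tau$ its coefficients are polynomials in $\wp(\alpha)$ and $\wp'(\alpha)$. It is irreducible over the field of elliptic functions of $\alpha$, so its roots are distinct for all but finitely many $\alpha$ modulo $\Lambda_\tau$. Finally, $W_{\bn}(Z)$ satisfies Theorem \ref{thm-main}(b).

\begin{proof}[Proof of Theorem \ref{thm-explicit}]
Fix $\tau$ and $\alpha\notin\frac12\Lambda_\tau$. The line $r+s\tau=\alpha$ in $\C^2$ avoids $\frac12\Z^2$, and $Z$ takes every complex value on it. We have $\Phi(z)=e^{-Zz}\phi(z)$, where
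\[
\phi(z):=e^{\zeta(\alpha)z}\frac{\sigma(\alpha-z)}{\sigma(\alpha)\sigma(z)}
\]
is the same for all points of the line. By the Leibniz rule, unitriangular column operations replace $\Phi^{(j)}(z)$ in \eqref{M} by $e^{-Zz}\phi^{(j)}(z)$. The factors $e^{-Z(p_l-p_k)}$ cancel in the determinant, so
\[
D^{\bn}_{r,s}(\tau)=P(Z),\qquad P(X):=\det\Big([t^\nu]\,e^{-Xt}\phi^{(j)}(p_l-p_k+t)\Big).
\]
Each entry here is a polynomial in $X$ of degree at most $\nu+j+1$. Its coefficient of $X^{\nu+j+1}$ is $0$ if $k\neq l$, and is $(-1)^{\nu+1}j!/(\nu+j+1)!$ if $k=l$, where $1/\mu!:=0$ for $\mu<0$. Hence $\deg P\leq w$, and the coefficient of $X^w$ is the product over $n=n_0,\dots,n_3$ of
\[
\det\left(\frac{(-1)^{\nu+1}j!}{(\nu+j+1)!}\right)_{\nu\in S_n,\;0\leq j<n}
=(-1)^n\prod_{j=0}^{n-1}\frac{j!}{(2j+1)!}\cdot\det\left(\frac{(\nu+n)!}{(\nu+j+1)!}\right).
\]
The quotient $(\nu+n)!/(\nu+j+1)!$ is a monic polynomial in $\nu$ of degree $n-1-j$. So the last determinant is of Vandermonde type and equals $(-1)^{n(n-1)/2}\prod_{j=0}^{n-1}2^jj!$. Thus $P$ has degree $w$ and leading coefficient $\kappa_{\bn}$.

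Both $P(Z)$ and $W_{\bn}(Z)$ satisfy Theorem \ref{thm-main}(b), so $P$ and $W_{\bn}$ have the same set of roots. Therefore $P=\kappa_{\bn}W_{\bn}$ whenever $W_{\bn}$ has $w$ distinct roots, and by continuity for all $\alpha\notin\Lambda_\tau$.
\end{proof}

\begin{remark}
In the Lam\'{e} case, \eqref{M} reduces to a Hankel determinant of size $\lceil n/2\rceil$. Write $\Phi(z)=z^{-1}+\sum_{\mu\geq0}h_\mu z^\mu/\mu!$. A row of $M$ with $\nu<0$ has a single nonzero entry, a constant in the column $j=-\nu-1$. A row with $\nu\geq0$ has entries $h_{\nu+j}/\nu!$. So $D^{(n,0,0,0)}_{r,s}$ is a nonzero rational multiple of
\[
\det\big(h_{\nu+j}\big)_{\nu,j\in S_n\cap\Z_{\geq0}}.
\]
For $n=1,\dots,5$ these determinants are
\[
h_0,\qquad h_2,\qquad
\begin{vmatrix}h_0&h_2\\h_2&h_4\end{vmatrix},\qquad
\begin{vmatrix}h_2&h_4\\h_4&h_6\end{vmatrix},\qquad
\begin{vmatrix}h_0&h_2&h_4\\h_2&h_4&h_6\\h_4&h_6&h_8\end{vmatrix}.
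\]
\end{remark}

\begin{remark}
Abbreviate $\wp=\wp(\alpha)$ and $\wp'=\wp'(\alpha)$. From \eqref{Phi} we have
\[
z\Phi(z)=\exp\big(-Zz-\tfrac12\wp z^2+\tfrac16\wp'z^3+O(z^4)\big),\qquad \Phi(z)\Phi(-z)=\wp-\wp(z).
\]
It follows that
\begin{gather*}
D^{(1,0,0,0)}_{r,s}=h_0=-Z,\qquad D^{(2,0,0,0)}_{r,s}=h_2=-\tfrac13(Z^3-3\wp Z-\wp'),\\
D^{(1,1,0,0)}_{r,s}=h_0^2-\Phi(\tfrac12)\Phi(-\tfrac12)=Z^2-\wp+\wp(\tfrac12).
\end{gather*}
After division by $\kappa_{\bn}=-1,-\frac13,1$ respectively, these agree with the expressions listed in \cite[Section 2]{CKL2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CEO} O. Chalykh, P. Etingof and A. Oblomkov, \emph{Generalized Lam\'{e} operators}, Comm. Math. Phys. \textbf{239} (2003), 115--153; arXiv:math/0212029.

\bibitem{CKL1} Z. Chen, T.-J. Kuo and C.-S. Lin, \emph{The geometry of generalized Lam\'{e} equation, I}, J. Math. Pures Appl. \textbf{127} (2019), 89--120; arXiv:1708.05306.

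\bibitem{CKL2} Z. Chen, T.-J. Kuo and C.-S. Lin, \emph{The geometry of generalized Lam\'{e} equation, II: Existence of pre-modular forms and application}, J. Math. Pures Appl. \textbf{132} (2019), 251--272; arXiv:1807.07745.

\bibitem{CL} Z. Chen and C.-S. Lin, \emph{Monodromy of generalized Lam\'{e} equations with Darboux--Treibich--Verdier potentials: A universal law}, arXiv:2404.01879.

\bibitem{CWW} Y.-C. Chou, C.-L. Wang and P.-S. Wu, \emph{A theory of generalized Lam\'{e} curves}, arXiv:2604.21880.

\bibitem{DG} J. J. Duistermaat and F. A. Gr\"{u}nbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem{GW} F. Gesztesy and R. Weikard, \emph{Treibich--Verdier potentials and the stationary (m)KdV hierarchy}, Math. Z. \textbf{219} (1995), 451--476.

\bibitem{LW} C.-S. Lin and C.-L. Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: II}, J. \'{E}c. polytech. Math. \textbf{4} (2017), 557--593.

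\bibitem{Tak} K. Takemura, \emph{The Heun equation and the Calogero--Moser--Sutherland system IV: The Hermite--Krichever Ansatz}, Comm. Math. Phys. \textbf{258} (2005), 367--403.

\bibitem{TV} A. Treibich and J.-L. Verdier, \emph{Rev\^{e}tements exceptionnels et sommes de 4 nombres triangulaires}, Duke Math. J. \textbf{68} (1992), 217--236.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{Zab} A. Zabrodin, \emph{Finite-gap difference operators with elliptic coefficients and their spectral curves}, arXiv:math/9910097.

\end{thebibliography}

\end{document}
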